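\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\tfrak}{\mathfrak{t}}
\newcommand{\hbold}{\mathbf{h}}
\newcommand{\kbold}{\mathbf{k}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\pdR}{\mathrm{pdR}}
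\newcommand{\Xtri}{X_{\mathrm{tri}}^{\square}(\bar{r})}
\newcommand{\Utri}{U_{\mathrm{tri}}^{\square}(\bar{r})}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\length}{lg}

\title[The tangent space formula at companion points]{A short proof of the tangent space formula on the trianguline variety at companion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mowlavi computed the dimension of the tangent space of the trianguline variety at the crystalline generic points whose associated pair of permutations is good. His first proof assumes a modularity hypothesis. His second is unconditional, and rests on Beilinson-Bernstein localisation and a reduction to Levi subgroups. We give a short unconditional proof. It takes place on the local model of Breuil-Hellmann-Schraen, and its key step needs only Krull's principal ideal theorem and the description of the stable subspaces of a cyclic matrix. We also show that the formula can fail when the pair is not good.
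\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$. The trianguline variety $\Xtri$, which goes back to Hellmann \cite{hellmann}, is a local Galois-theoretic counterpart of an eigenvariety. Its geometry was developed by Breuil-Hellmann-Schraen in \cite{bhs1}, \cite{bhs2} and \cite{bhs3}. In the last of these papers they construct a local model for $\Xtri$ at crystalline generic points. They deduce an upper bound for the dimension of the tangent space, and show that it is attained at dominant points. At the remaining points, called companion points, they leave equality as a conjecture.

Mowlavi has given two proofs of this equality under a combinatorial condition on the point. The first one \cite{mowlavi1} goes through the patched eigenvariety and crystalline deformation spaces, and assumes a modularity hypothesis. The second one \cite{mowlavi2}, which is the closest to ours, is unconditional and works on the local model. It starts from an inclusion of varieties due to Ginsburg \cite{ginsburg}, proved with Beilinson-Bernstein localisation (see \cite[\S2.4]{bhs3}). It applies this inclusion to a Levi subgroup, selected through a study of root subsystems, and returns to the whole group by means of Jordan decompositions and a density argument.

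In this paper, we replace all of these steps by one elementary proposition about flags stable under a triangular matrix.

We first set up the statement; full definitions are in \S\ref{ssecXtri} and \S\ref{ssecGood}. Let $K$ and $L$ be finite extensions of $\Q_p$ such that $\Sigma\coloneqq\Hom_{\Q_p}(K,L)$ has cardinality $[K:\Q_p]$, and let $\bar{r}\colon\G_K\to\GL_n(k_L)$ be a continuous representation. A crystalline generic point $x=(r,\underline{\delta})$ of $\Xtri$ determines two elements $w_\sat\preceq w$ of $(\Scal_n)^\Sigma$. The element $w$ records the order in which the Hodge-Tate weights of $r$ occur in $\underline{\delta}$, and $w_\sat$ records their order in the corresponding triangulation of $r$. The pair $(w_\sat,w)$ is \emph{good} if, for each $\tau\in\Sigma$, one can go up from $w_{\sat,\tau}$ to $w_\tau$ in the Bruhat order by transpositions which preserve each orbit of $w_\tau w_{\sat,\tau}^{-1}$.

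\begin{introthm}[Theorem \ref{thmMain}] \label{thmIntroMain}
If $x\in\Xtri$ is crystalline generic and $(w_\sat,w)$ is good, then
\[
	\dim_{k(x)}T_{\Xtri,x} = \dim\Xtri - d_{ww_\sat^{-1}} + \sum_{\tau\in\Sigma}\dim_{\Q_p}T_{\overline{Bw_\tau B/B},\,w_{\sat,\tau}B} - \length(w_\sat) \,,
\]
where $d_{ww_\sat^{-1}}$ is defined in \S\ref{ssecGood}.
\end{introthm}

This is the main theorem of \cite{mowlavi1}, without its modularity hypothesis and without its assumption $p\nmid2n$. In this form the statement is in \cite{mowlavi2}; what is new here is the proof.

The only deep result that we use is the local model theorem of \cite{bhs3} (Theorem \ref{thmLocalModel}). Both earlier proofs depend on it too, the first one through the upper bound. It moves the question to the varieties $Y_u$, $u\in\Scal_n$, where $Y_u$ is the closure of the set of pairs $(F,\psi)$ with $\psi$ an upper triangular matrix and $F$ a $\psi$-stable flag in the Schubert cell $BuB/B$. On $Y_u$ the upper bound is a two-line computation. The difficulty is the lower bound, for which one has to find enough points in the closure. We get them from the following result.

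\begin{introprop}[Proposition \ref{propKey}] \label{propIntroKey}
Let $u\in\Scal_n$ and let $s=(i\;j)$ be a transposition such that $u\prec su$. Then every point $(F,\psi)$ of $Y_u$ with $\psi_{ii}=\psi_{jj}$ belongs to $Y_{su}$.
\end{introprop}

A dimension count reduces its proof to the case where $\psi$ is cyclic, and then a stable flag is determined by the order of the eigenvalues. Since the proposition concerns the closure $Y_u$ and not just its open stratum, it can be applied repeatedly along the chain of transpositions which defines a good pair. This produces a linear subspace of the local model which supplies all the tangent directions not coming from the Schubert variety.

The introduction of \cite{mowlavi2} leaves open whether the upper bound can be strict for a pair which is not good. Remark \ref{remBad} shows that it can, so the hypothesis of Theorem \ref{thmIntroMain} cannot be dropped.

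\subsubsection*{Notation}

We write $G\coloneqq\GL_n$, over a field given by the context, and $B\subseteq G$ for the subgroup of upper triangular matrices. The spaces of upper triangular and of diagonal matrices are $\bfrak$ and $\tfrak$, the diagonal part of $\psi\in\bfrak$ is $\diag(\psi)\in\tfrak$, and the $E_{ij}$ are the elementary matrices. We identify $u\in\Scal_n$ with the matrix sending the basis vector $e_j$ to $e_{u(j)}$. It acts on $\tfrak$ by conjugation, written $t\mapsto u\cdot t$, with fixed space $\tfrak^u$. The length $\length$ and the Bruhat order $\preceq$ on $\Scal_n$ and $(\Scal_n)^\Sigma$ are those attached to $B$.

We write $\G_K$ for the absolute Galois group of $K$, $q$ for the cardinality of its residue field, and $k_L$ for the residue field of $L$. For $\kbold\in\Z^\Sigma$, the character $z\mapsto\prod_\tau\tau(z)^{k_\tau}$ of $K^\times$ is denoted $z^\kbold$, and $\nr(a)$ is the unramified character sending uniformisers to $a$. The cyclotomic character $\chi$ has Hodge-Tate weight $1$ and is also viewed as the character $N_{K/\Q_p}\nr(q^{-1})$ of $K^\times$. The tangent space of $Z$ at $z$ is $T_{Z,z}$ and the residue field is $k(z)$.

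\subsubsection*{Acknowledgements}

Several ideas below are borrowed. The varieties $Y_u$, their basic properties (Lemma \ref{lemBasic}) and the splitting of their tangent spaces into two summands come from \cite[\S2]{bhs3}; see also \cite{mowlavi2}. Dimension counts in codimension one and regular elements already serve to prove the normality of the local model in \cite[Theorem 2.3.6]{bhs3}. Good pairs are due to Mowlavi, and so is the idea of going up the chain one reflection at a time. In \cite[\S4.3]{mowlavi1} he does this on the patched eigenvariety, using the strong linkage theorem \cite[Theorem 5.5]{bhs2}. Proposition \ref{propIntroKey} is a geometric analogue of the embeddings of Verma modules \cite{bgg} behind that theorem.

\section{Stable flags of triangular matrices} \label{secFlags}

We define the varieties $Y_u$ and compare them along a reflection. In this section $k$ is an algebraically closed field of characteristic $0$. Varieties over $k$ are reduced and are described by their $k$-points.

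\subsection{The varieties $Y_u$}

Consider the closed subvariety
\[
	Y \coloneqq \{(gB,\psi)\in G/B\times\bfrak \mid g^{-1}\psi g\in\bfrak\}
\]
of $G/B\times\bfrak$ and the two morphisms $\kappa_1,\kappa_2\colon Y\to\tfrak$ given by
\[
	\kappa_1(gB,\psi)\coloneqq\diag(\psi) \,,\qquad \kappa_2(gB,\psi)\coloneqq\diag(g^{-1}\psi g) \,.
\]
Thus $Y$ parametrises a matrix $\psi\in\bfrak$ together with a $\psi$-stable complete flag of $k^n$, and $\kappa_2$ lists the eigenvalues of $\psi$ on the successive quotients of this flag. The group $B$ acts on $Y$ by $b(gB,\psi)=(bgB,b\psi b^{-1})$, leaving $\kappa_1$ and $\kappa_2$ invariant.

\begin{dfn}
For $u\in\Scal_n$, let $V_u\subseteq Y$ be the preimage of the Schubert cell $BuB/B$, and let $Y_u$ be its closure. For a linear subspace $\afrak\subseteq\tfrak$, put $V_u(\afrak)\coloneqq V_u\cap\kappa_1^{-1}(\afrak)$ and $Y_u(\afrak)\coloneqq Y_u\cap\kappa_1^{-1}(\afrak)$.
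\end{dfn}

We have $\bfrak\cap u\bfrak u^{-1}=\tfrak\oplus\nfrak_u$, where $\nfrak_u$ is spanned by the $E_{ij}$ such that $i<j$ and $u^{-1}(i)<u^{-1}(j)$. Hence $\dim\nfrak_u=\binom{n}{2}-\length(u)$, and
\begin{equation} \label{eqOrbit}
	V_u(\afrak) = B\big(\{uB\}\times(\afrak\oplus\nfrak_u)\big) \,.
\end{equation}

\begin{lem} \label{lemBasic}
Let $u\in\Scal_n$.
\begin{enumerate}
\item For any linear subspace $\afrak\subseteq\tfrak$, the variety $V_u(\afrak)$ is irreducible of dimension $\binom{n}{2}+\dim\afrak$. In particular $Y_u$ is irreducible of dimension $\binom{n}{2}+n$.
\item We have $\kappa_1=u\cdot\kappa_2$ on $Y_u$, and $Y_u\subseteq\bigcup_{v\preceq u}V_v\big(\tfrak^{uv^{-1}}\big)$.
\item The projection $Y_u\to\bfrak$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eqOrbit}, $V_u(\afrak)$ is irreducible and maps onto $BuB/B$, which has dimension $\length(u)$, with all fibres isomorphic to $\afrak\oplus\nfrak_u$.

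(2) The identity $\kappa_1=u\cdot\kappa_2$ is clear at the points $(uB,\psi)$. It extends to $V_u$ by $B$-invariance, and to $Y_u$ by density. A point of $Y_u$ lies over $\overline{BuB/B}$, hence in $V_v$ for some $v\preceq u$, and at this point $\kappa_1=u\cdot\kappa_2=uv^{-1}\cdot\kappa_1$.

(3) The image is closed because $G/B$ is projective. A matrix of $\bfrak$ with distinct diagonal entries can be written $btb^{-1}$ with $b\in B$ and $t\in\tfrak$, so it is the image of $b(uB,t)\in V_u$. Such matrices are dense in $\bfrak$.
\end{proof}

\subsection{Going up by a reflection}

A matrix $\psi$ is \emph{cyclic} if there is a vector $e$ such that $e,\psi e,\ldots,\psi^{n-1}e$ is a basis of $k^n$. This is an open condition on $\psi$. We need the following classical fact.

\begin{lem} \label{lemCyclic}
If $(gB,\psi)$ and $(g'B,\psi)$ are points of $Y$ with the same image under $\kappa_2$, and if $\psi$ is cyclic, then $gB=g'B$.
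\end{lem}

\begin{proof}
As a $k[X]$-module through $\psi$, the space $k^n$ is isomorphic to $k[X]/(P)$ for a monic polynomial $P$. Its submodules are the $(Q)/(P)$ for $Q$ a monic divisor of $P$, and $\psi$ has characteristic polynomial $P/Q$ on $(Q)/(P)$. So a stable subspace is determined by the eigenvalues of $\psi$ on it, counted with multiplicity. For the $m$-th step of either flag, these are the first $m$ entries of $\kappa_2$.
\end{proof}

\begin{prop} \label{propKey}
Let $u\in\Scal_n$ and let $s$ be a transposition such that $u\prec su$. Then $Y_u(\tfrak^s)\subseteq Y_{su}$.
\end{prop}

\begin{proof}
Write $s=(i\;j)$ with $i<j$. The hypothesis $u\prec su$ means that $u^{-1}(i)<u^{-1}(j)$, that is, $E_{ij}\in\nfrak_u$. Choose $t\in\tfrak^s$ with $n-1$ distinct entries. Its stabiliser in $\Scal_n$ is $\{1,s\}$.

We first show that $V_u(\tfrak^s)$ is dense in $Y_u(\tfrak^s)$. The latter is cut out in the irreducible variety $Y_u$ by the single equation $\psi_{ii}=\psi_{jj}$. By Krull's principal ideal theorem, all its irreducible components have dimension at least $\binom{n}{2}+n-1$. On the other hand, Lemma \ref{lemBasic}(2) gives
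\[
	Y_u(\tfrak^s) \subseteq V_u(\tfrak^s)\cup\bigcup_{v\prec u}V_v\big(\tfrak^s\cap\tfrak^{uv^{-1}}\big) \,.
\]
If $v\prec u$, then $v$ is neither $u$ nor $su$, so $uv^{-1}$ does not fix $t$ and $\tfrak^s\cap\tfrak^{uv^{-1}}$ has dimension at most $n-2$. By Lemma \ref{lemBasic}(1), the terms indexed by $v\prec u$ have dimension at most $\binom{n}{2}+n-2$. Every component of $Y_u(\tfrak^s)$ therefore lies in the closure of $V_u(\tfrak^s)$.

Next, the points of $V_u(\tfrak^s)$ where $\psi$ is cyclic form an open subset. It contains $(uB,t+E_{ij})$, since $t+E_{ij}$ has one Jordan block for each eigenvalue. It is thus dense in the irreducible variety $V_u(\tfrak^s)$, hence in $Y_u(\tfrak^s)$. As $Y_{su}$ is closed, it remains to prove that any point $(gB,\psi)$ of this open subset lies in $Y_{su}$.

By Lemma \ref{lemBasic}(3), $Y_{su}$ contains a point $(g'B,\psi)$ with the same matrix $\psi$. Since $s$ fixes $\diag(\psi)$, Lemma \ref{lemBasic}(2) gives
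\[
	\kappa_2(g'B,\psi) = (su)^{-1}\cdot\diag(\psi) = u^{-1}\cdot\diag(\psi) = \kappa_2(gB,\psi) \,.
\]
By Lemma \ref{lemCyclic} we get $g'B=gB$, so $(gB,\psi)\in Y_{su}$.
\end{proof}

\section{The trianguline variety and its local model}

In this section, we collect the definitions and the results of Breuil-Hellmann-Schraen that we need. We fix $K$, $L$, $\Sigma$ and $\bar{r}$ as in the introduction.

\subsection{The trianguline variety} \label{ssecXtri}

Let $\mathfrak{X}^\square_{\bar{r}}$ be the rigid generic fibre of the framed deformation space of $\bar{r}$, and let $\mathcal{T}_L$ be the rigid space over $L$ of continuous characters of $K^\times$. Call $\underline{\delta}=(\delta_1,\ldots,\delta_n)\in\mathcal{T}_L^n$ \emph{regular} if no $\delta_i\delta_j^{-1}$ with $i\neq j$ is of the form $z^{-\kbold}$ or $\chi z^\kbold$ with $\kbold\in\Z_{\geq0}^\Sigma$. A representation $r$ is \emph{trianguline of parameter $\underline{\delta}$} if its $(\varphi,\Gamma_K)$-module over the Robba ring has a filtration whose successive quotients are the rank one modules attached to $\delta_1,\ldots,\delta_n$.

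\begin{dfn}
Let $\Utri\subseteq\mathfrak{X}^\square_{\bar{r}}\times_L\mathcal{T}_L^n$ be the set of pairs $(r,\underline{\delta})$ with $\underline{\delta}$ regular and $r$ trianguline of parameter $\underline{\delta}$. Its reduced Zariski-closure is the \emph{trianguline variety} $\Xtri$.
\end{dfn}

The space $\Xtri$ is equidimensional \cite[Th\'eor\`eme 2.6]{bhs1}.

A point $x=(r,\underline{\delta})\in\Xtri$ is \emph{crystalline generic} if $r$ is crystalline, its $\tau$-Hodge-Tate weights $h_{\tau,1}<\ldots<h_{\tau,n}$ are distinct for each $\tau\in\Sigma$, and the eigenvalues of the linearised Frobenius on $D_{\mathrm{cris}}(r)$ satisfy $\varphi_i\varphi_j^{-1}\notin\{1,q\}$ for $i\neq j$. For $w'\in(\Scal_n)^\Sigma$, put $w'(\hbold)\coloneqq(h_{\tau,{w'_\tau}^{-1}(i)})_{\tau,i}$.

\begin{lem}[Breuil-Hellmann-Schraen] \label{lemPermutations}
Let $x=(r,\underline{\delta})\in\Xtri$ be crystalline generic. There are an ordering $\underline{\varphi}=(\varphi_1,\ldots,\varphi_n)$ of the Frobenius eigenvalues and unique elements $w,w_\sat\in(\Scal_n)^\Sigma$ such that
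\[
	\underline{\delta}=z^{w(\hbold)}\nr(\underline{\varphi}) \qquad\text{and}\qquad \big(r,z^{w_\sat(\hbold)}\nr(\underline{\varphi})\big)\in\Utri \,.
\]
They satisfy $w_\sat\preceq w$.
\end{lem}

\begin{proof}
See \cite[Lemma 2.1]{bhs2} and its proof, and \cite[Theorem 4.2.3]{bhs3} for the last assertion.
\end{proof}

\subsection{The local model}

For $u\in\Scal_n$, let $X_u$ be the reduced closure in $G/B\times G/B\times\mathfrak{gl}_n$ of
\begin{equation} \label{eqXu}
	\{(g_1B,g_2B,\psi) \mid g_1^{-1}g_2\in BuB ,\ g_1^{-1}\psi g_1\in\bfrak ,\ g_2^{-1}\psi g_2\in\bfrak\} \,.
\end{equation}
For $w\in(\Scal_n)^\Sigma$, put $X_w\coloneqq\prod_{\tau\in\Sigma}X_{w_\tau}$.

\begin{thm}[Breuil-Hellmann-Schraen] \label{thmLocalModel}
Let $x\in\Xtri$ be crystalline generic, let $w,w_\sat$ be as in Lemma \ref{lemPermutations}, and view $X_w$ over $k(x)$. There is a $k(x)$-point
\[
	x_\pdR=(g_{1,\tau}B,g_{2,\tau}B,0)_{\tau\in\Sigma}\in X_w \qquad\text{with}\qquad g_{1,\tau}^{-1}g_{2,\tau}\in Bw_{\sat,\tau}B \,,
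\]
and there are formally smooth local morphisms
\[
	\Ohat_{\Xtri,x} \longrightarrow R \longleftarrow \Ohat_{X_w,x_\pdR}
\]
of complete noetherian local $k(x)$-algebras with residue field $k(x)$.
\end{thm}

\begin{proof}
This is \cite[Corollary 3.7.8]{bhs3} together with the diagram of formally smooth morphisms in \cite[\S3.7]{bhs3}; their hypotheses hold at crystalline generic points. We only have to match the notation. The point $x_\pdR$ of \emph{loc.\ cit.}\ consists of two flags on $D_{\mathrm{dR}}(r)$ and of a nilpotent endomorphism, which is zero because $r$ is de Rham. The first flag is induced by the triangulation of parameter $z^{w_\sat(\hbold)}\nr(\underline{\varphi})$, and the second is the Hodge flag $(\Fil^{-h_{\tau,j}})_{1\leq j\leq n}$. On the $i$-th graded piece of the first flag, the Hodge filtration jumps in degree $-h_{\tau,w_{\sat,\tau}^{-1}(i)}$. So the relative position of the two flags, called $w_x$ in \cite{bhs3}, is $w_\sat$ (see also \cite[\S4.2]{bhs3}).
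\end{proof}

\section{Tangent spaces on the trianguline variety}

In this section, we state the main theorem, compute the tangent spaces of the varieties $Y_u$ at the relevant points, and transfer the result to $\Xtri$.

\subsection{Good pairs of permutations} \label{ssecGood}

For $\sigma$ in $\Scal_n$ or in $(\Scal_n)^\Sigma$, let $d_\sigma$ be the rank of the group generated by the $\sigma(\alpha)-\alpha$, where $\alpha$ runs through the roots of $G$ or of $G^\Sigma$ respectively. If $\sigma\in\Scal_n$, then $d_\sigma$ is the rank of $\sigma-1$ on $\Q^n$, because $\Q^n$ is spanned by the roots and the fixed vector $(1,\ldots,1)$. Hence
\begin{equation} \label{eqD}
	d_\sigma=n-\dim\tfrak^\sigma \,.
\end{equation}
If $\sigma\in(\Scal_n)^\Sigma$, then $d_\sigma=\sum_\tau d_{\sigma_\tau}$.

\begin{dfn}[Mowlavi] \label{dfnGood}
A pair $(v,u)$ in $\Scal_n$ is \emph{good} if there is a chain
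\[
	v=u_0\prec u_1\prec\ldots\prec u_m=u \qquad (m\geq0)
\]
such that each $s_a\coloneqq u_au_{a-1}^{-1}$ is the transposition of two elements in the same orbit of $uv^{-1}$. A pair in $(\Scal_n)^\Sigma$ is good if each of its components is.
\end{dfn}

\begin{thm} \label{thmMain}
Let $x\in\Xtri$ be crystalline generic, and suppose that the pair $(w_\sat,w)$ of Lemma \ref{lemPermutations} is good. Then
\[
	\dim_{k(x)}T_{\Xtri,x} = \dim\Xtri - d_{ww_\sat^{-1}} + \sum_{\tau\in\Sigma}\dim_{\Q_p}T_{\overline{Bw_\tau B/B},\,w_{\sat,\tau}B} - \length(w_\sat) \,.
\]
\end{thm}

\subsection{Tangent directions on the local model}

We return to the setting of \S\ref{secFlags}.

\begin{prop} \label{propTangent}
Let $v\preceq u$ in $\Scal_n$. Then $y\coloneqq(vB,0)$ lies in $Y_u$, and inside $T_{G/B,vB}\oplus\bfrak$ we have
\begin{equation} \label{eqTangent}
	T_{Y_u,y} \subseteq T_{\overline{BuB/B},vB}\oplus\big(\tfrak^{uv^{-1}}\oplus\nfrak_v\big) \,.
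\end{equation}
If $(v,u)$ is good, this inclusion is an equality.
\end{prop}

\begin{proof}
Taking closures in $(BuB/B)\times\{0\}\subseteq V_u\subseteq(BuB/B)\times\bfrak$ gives
\[
	\overline{BuB/B}\times\{0\} \subseteq Y_u \subseteq \overline{BuB/B}\times\bfrak \,.
\]
So $y\in Y_u$, and $T_{Y_u,y}$ contains the first summand of \eqref{eqTangent}. Moreover, any tangent vector at $y$ is a $k[\varepsilon]/(\varepsilon^2)$-point $(gB,\varepsilon\psi)$, where $gB$ is tangent to $\overline{BuB/B}$, the matrix $g$ reduces to $v$ modulo $\varepsilon$, and $\psi\in\bfrak$. As $Y_u$ is reduced, this point satisfies the equations defining $Y$ and the equation $\kappa_1=u\cdot\kappa_2$. Since $g^{-1}(\varepsilon\psi)g=\varepsilon v^{-1}\psi v$, they read $v^{-1}\psi v\in\bfrak$ and $\diag(\psi)=uv^{-1}\cdot\diag(\psi)$. This proves \eqref{eqTangent}.

Now let $(v,u)$ be good, with a chain as in Definition \ref{dfnGood}, and put $\afrak\coloneqq\tfrak^{uv^{-1}}$. The entries of an element of $\afrak$ are constant on each orbit of $uv^{-1}$, so $\afrak\subseteq\tfrak^{s_a}$ for all $a$. Proposition \ref{propKey} gives $Y_{u_{a-1}}(\afrak)\subseteq Y_{u_a}(\afrak)$, and therefore
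\[
	\{vB\}\times(\afrak\oplus\nfrak_v) \subseteq Y_{u_0}(\afrak) \subseteq Y_{u_1}(\afrak) \subseteq\ldots\subseteq Y_{u_m}(\afrak) \subseteq Y_u \,.
\]
Thus $T_{Y_u,y}$ also contains the second summand of \eqref{eqTangent}.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

For a point $z$ of a variety or rigid space $Z$, put
\[
	c(Z,z)\coloneqq\dim_{k(z)}T_{Z,z}-\dim\Ohat_{Z,z} \,.
\]
In Theorem \ref{thmLocalModel}, formal smoothness means that $R$ is a ring of formal power series over each of the two completed local rings. Adjoining a variable raises both terms of $c$ by one, so $c(\Xtri,x)=c(X_w,x_\pdR)$. The right-hand side is additive over the factors of $X_w$, and we may compute it over an algebraic closure $k$ of $k(x)$.

Fix $\tau\in\Sigma$ and write $u\coloneqq w_\tau$, $v\coloneqq w_{\sat,\tau}$. The group $G$ acts on $X_u$ by translation on the flags and conjugation on $\psi$, so we may assume that the $\tau$-component of $x_\pdR$ is $(B,vB,0)$. Let $N^-\subseteq G$ be the group of lower triangular unipotent matrices. The map
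\[
	(h,gB,\psi)\longmapsto(hB,hgB,h\psi h^{-1})
\]
is an open immersion of $N^-\times G/B\times\mathfrak{gl}_n$ into $G/B\times G/B\times\mathfrak{gl}_n$, under which the preimage of \eqref{eqXu} is $N^-\times V_u$. It therefore identifies $N^-\times Y_u$ with an open neighbourhood of $(B,vB,0)$ in $X_u$. As $N^-$ is smooth and $\Xtri$ is equidimensional, we obtain
\begin{equation} \label{eqTransfer}
	\dim_{k(x)}T_{\Xtri,x}-\dim\Xtri = \sum_{\tau\in\Sigma}c\big(Y_{w_\tau},(w_{\sat,\tau}B,0)\big) \,.
\end{equation}

Since $(v,u)$ is good, Proposition \ref{propTangent}, Lemma \ref{lemBasic}(1) and \eqref{eqD} give
\begin{align*}
	c\big(Y_u,(vB,0)\big) &= \dim T_{\overline{BuB/B},vB}+\big(n-d_{uv^{-1}}\big)+\Big(\tbinom{n}{2}-\length(v)\Big)-\Big(\tbinom{n}{2}+n\Big) \\
	&= \dim T_{\overline{BuB/B},vB}-d_{uv^{-1}}-\length(v) \,.
\end{align*}
The dimension of $T_{\overline{BuB/B},vB}$ is the same over $k$ as over $\Q_p$. Substituting in \eqref{eqTransfer} proves the theorem. \qed

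\begin{rem} \label{remBad}
The formula of Theorem \ref{thmMain} can fail for a pair which is not good. Take $n=4$, $v=(2\;3)$ and $u=(1\;4)$, so that $v\prec u$. For this pair, Mowlavi \cite{mowlavi2} found an unexpected equation on $Y_u\cap V_v$. We check that there is also one on the tangent space.

Let $E\coloneqq\langle e_1,e_2\rangle$ and let $F_2$ denote the plane of the flag $gB$. On $V_u$, the space $F_2\cap E$ is a line on which $\psi$ acts by $\psi_{22}$: this is clear over $uB$, where the line is $\langle e_2\rangle$, and follows everywhere by \eqref{eqOrbit}. On the open subset of $Y_u$ where $F_2\neq E$, the map $F_2\to k^4/E$ therefore has constant rank $1$. Since $Y_u$ is reduced, its kernel is a line subbundle, and by density $\psi-\psi_{22}$ kills it. At $y=(vB,0)$ this line is $\langle e_1\rangle$, so every tangent vector $(gB,\varepsilon\psi)$ at $y$ satisfies $\psi_{11}=\psi_{22}$. But $\tfrak^{uv^{-1}}$ contains $E_{11}+E_{44}$, so the inclusion \eqref{eqTangent} is strict.

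The proof of \eqref{eqTransfer} does not use goodness. Hence, for $K=\Q_p$ and $(w_\sat,w)=(v,u)$, the left-hand side of the formula is strictly smaller than the right-hand side. Such points exist: take $r=1\oplus\chi^4\oplus\chi^2\oplus\chi^6$, with $\bar{r}$ its reduction and $\underline{\varphi}=(1,p^{-4},p^{-2},p^{-6})$. Then $w_\sat=v$, and $(r,z^{u(\hbold)}\nr(\underline{\varphi}))$ lies in $\Xtri$ by \cite[Theorem 4.2.3]{bhs3} because $v\preceq u$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{bgg}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Structure of representations generated by vectors of highest weight}, Funct. Anal. Appl. \textbf{5} (1971), 1--8.

\bibitem{bhs1}
C.~Breuil, E.~Hellmann, and B.~Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. \textbf{367} (2017), 1587--1645.

\bibitem{bhs2}
\bysame, \emph{Smoothness and classicality on eigenvarieties}, Invent. Math. \textbf{209} (2017), 197--274.

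\bibitem{bhs3}
\bysame, \emph{A local model for the trianguline variety and applications}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{130} (2019), 299--412.

\bibitem{ginsburg}
V.~Ginsburg, \emph{$\mathfrak{g}$-modules, Springer's representations and bivariant Chern classes}, Adv. Math. \textbf{61} (1986), 1--48.

\bibitem{hellmann}
E.~Hellmann, \emph{Families of trianguline representations and finite slope spaces}, preprint, 2012, arXiv:1202.4408.

\bibitem{mowlavi1}
S.~Mowlavi, \emph{Tangent spaces on the trianguline variety at companion points}, preprint, 2023, arXiv:2303.05472.

\bibitem{mowlavi2}
\bysame, \emph{The trianguline variety, tangent spaces and the Grothendieck-Springer resolution}, preprint, 2023, arXiv:2303.06022.

\end{thebibliography}

\end{document}
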